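\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Edge Isoperimetric Inequalities with Absolute Constants\\ for All Powers of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(m,n,r)$ be the largest number of pairs at Hamming distance at most $r$ among $m$ points of $\{0,1\}^n$. Rashtchian and Raynaud bounded this quantity with a loss exponential in $r$. The bounds of Kirshner and Samorodnitsky lose a factor of order $r$ when $r$ is even, and a factor that also depends on $n$ when $r$ is odd. We determine $D(m,n,r)$ up to an absolute constant factor for all $m$, $n$ and $r$. In particular, every Hamming ball is optimal up to an absolute constant in every even power of the hypercube. In odd powers the formula has an extra logarithmic factor, which comes from products of a ball with a subcube.
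\end{abstract}

\section{Introduction}

An isoperimetric inequality bounds the boundary of a set in terms of its size. In a regular graph, a set has few boundary edges exactly when it induces many edges, so the edge isoperimetric problem is to find the densest sets of each size. We study it for the $r$th power $Q_n^r$ of the hypercube, whose edges are the pairs of points of $\{0,1\}^n$ at Hamming distance between $1$ and $r$. Let $D(m,n,r)$ be the largest number of edges induced by $m$ vertices of $Q_n^r$.

For $r=1$, initial segments of the binary order are optimal \cite{Bernstein,Harper,Hart,Lindsey}, and $D(m,n,1)$ has order $m\log m$. For larger $r$, Kleitman's theorem \cite{Kleitman} settles very small sets, Kahn, Kalai and Linial \cite{KKL} settled $m=2^{n-1}$, and Yu \cite{Yu} settled $m=2^{n-2}$ when $r\le n/2-1$.

Two general estimates are available. For $2^t\le m\le 2^{n/4}$ and $\ell$ of order $\log m/\log(n/\log m)$, with logarithms to base two, Rashtchian and Raynaud \cite{RR} proved
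\[
D(m,n,2t)\le\Big(\frac{8e}{t}\Big)^{2t}(n\ell)^t m,\qquad
D(m,n,2t+1)\le\Big(\frac{16e}{2t+1}\Big)^{2t+1}(n\ell)^t m\log m .
\]
Their examples match these bounds up to a factor $\exp(\Theta(t))$. Independently, Kirshner and Samorodnitsky \cite{KS} treated sets of size about $\binom nk$, for $r\le 2k(n-k)/n$. Their bound is tight up to a factor $O(r)$ for even $r$, and up to $O(r\sqrt{n/k})$ for odd $r$.

\subsection{Our results}

We remove these losses, with no restriction on the parameters. Write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Fix an integer $1\le t\le n/2$. For $0\le k\le n/2$ put
\[
b_k=\sum_{j=0}^k\binom nj,\qquad
d_k=\omega_k\sum_{j=0}^t\binom kj\binom{n-k}j,\qquad
\omega_k=\min\Big\{\sqrt t,\ \frac n{n-2k}\Big\}.
\]
Thus $b_k$ is the size of the Hamming ball $\B_k$ of radius $k$. Given $m$, let $k$ be the largest integer with $k\le n/2-1$ and $b_k\le m$.

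\begin{theorem}\label{thm:even}
For all $2\le m\le 2^n$ and $1\le t\le n/2$,
\[
D(m,n,2t)\asymp m\,d_k+\frac{m^2}{b_{k+1}}\,d_{k+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:odd}
For all $2\le m\le 2^n$ and $1\le t\le n/2$,
\[
D(m,n,2t+1)\asymp m\,d_k\Big(1+\ln\frac m{b_k}+\frac{(k-t)_+}{t}\ln\frac n{k+1}\Big)+\frac{m^2}{b_{k+1}}\,d_{k+1}.
\]
\end{theorem}

Together with the case $r=1$, these theorems cover every triple $(m,n,r)$. For example, if $m=b_k$ and $2t\le k\le n/3$, then
\[
D(m,n,2t)\asymp m\binom kt\binom{n-k}t,\qquad
D(m,n,2t+1)\asymp m\binom k{t+1}\binom{n-k}t\ln\frac nk .
\]

\paragraph{Tightness.} The two terms in Theorem~\ref{thm:even} come from a union of translates of $\B_k$ and from a random subset of $\B_{k+1}$. When $m=b_k$ the first term dominates, so the ball itself is optimal up to an absolute constant; see Proposition~\ref{prop:est}(iv) and (v). The logarithms in Theorem~\ref{thm:odd} come from products of a ball with a subcube, as in the examples of \cite{RR}.

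\paragraph{Related work.} Our constants are very large. For $r=2$, good explicit constants were obtained in \cite{RR} and by Mudgal, Schildkraut and Zakharov \cite{MSZ}. Zeng \cite{Zeng} solved the related Kleitman--West problem asymptotically for each fixed uniformity.

Section~\ref{sec:dense} follows the hypercontractive approach to distance distributions in \cite{ACKL,KS}. Inequality \eqref{eq:tensor} is a form of the strengthened hypercontractivity of \cite{KS,PS}, and the passage to a fixed distance by Fourier analysis is in the spirit of \cite{Pol}. The new ingredient there is Lemma~\ref{lem:gain}. Section~\ref{sec:sparse} develops an idea from \cite{RR}: compress, separate the early coordinates from the late ones, and count each pair from a suitable endpoint. Lemma~\ref{lem:light} combines Gross's method of varying the exponent \cite{Gross}, an instance of entropic independence \cite{AJKPV}, and Hoeffding's treatment of $U$-statistics \cite{Hoeffding}. It plays the role that global hypercontractivity \cite{KLM} plays in other problems.

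\subsection{Notation and Preliminaries}

We identify points of $\{0,1\}^n$ with subsets of $[n]$, and write $i_\pm=\max\{\pm i,0\}$. The letters $c,C$ denote positive constants that may change from line to line. We may assume that $n$ is large. Throughout, $u=k-t$.

Let $\N_r(\A)$ count the ordered pairs $(x,y)\in\A^2$ with $|x\triangle y|\le r$, and put $\Delta_r(m)=\max_{|\A|=m}\N_r(\A)/m$. Since $D(m,n,r)\ge m-1$, we have $D(m,n,r)\asymp m\Delta_r(m)$ for $m\ge2$.

A family is a \emph{down-set} if it is closed under taking subsets. A function on sets is \emph{left-compressed} if it does not decrease when an element is replaced by a smaller element outside the set. A family is left-compressed if its indicator is. We use the following standard fact; see \cite[Section 1.2]{RR}.

\begin{proposition}\label{prop:comp}
The maximum defining $\Delta_r(m)$ is attained by a left-compressed down-set.
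\end{proposition}

\begin{proposition}\label{prop:mono}
If $m'\le m$, then $\Delta_r(m')\lesssim\Delta_r(m)\lesssim(m/m')\Delta_r(m')$.
\end{proposition}
\begin{proof}
For the second inequality take a random subset. For the first, an extremal set of size $m'$ has a nonempty subset in which every point is within distance $r$ of at least $\Delta_r(m')/2$ points. Unions of translates of this subset keep that property, and one such union has size in $[m/2,m]$.
\end{proof}

The following estimates for binomial sums are proved in the appendix.

\begin{proposition}\label{prop:est}
Let $0\le k\le n/2$ and $\Omega_k=\min\{\sqrt n,\,n/(n-2k)\}$.
\begin{enumerate}
\item[(i)] $b_k\asymp\Omega_k\binom nk$.
\item[(ii)] If $u\le k^2/n$, then $d_k\asymp b_k$.
\item[(iii)] If $u>k^2/n$, put $\lambda=t/\sqrt{u(n-k-t)}$ and $v=ut/k$. Then $\lambda<1$ and
\[
d_k\gtrsim\omega_k\binom kt\binom{n-k}t\frac{\sqrt v}{1+(1-\lambda)\sqrt v}.
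\]
\item[(iv)] If $k\le n/2-1$, then $d_{k+1}/b_{k+1}\lesssim d_k/b_k$. If also $k^2\ge c_0n(u+1)$, the reverse holds with a constant depending only on $c_0>0$.
\item[(v)] $\N_{2t}(\B_k)\gtrsim b_kd_k$. If $k>n/3$, then $\N_{2t+1}(\B_k)\gtrsim(n/t)b_kd_k$.
\end{enumerate}
\end{proposition}

For the upper bounds we distinguish the \emph{dense case} $k^2\ge c_0n(u+1)$ from the \emph{sparse case} $k^2<c_0n(u+1)$. Here $c_0$ is a small absolute constant, fixed in Section~\ref{sec:sparse}.

\section{The lower bounds}

Since $b_k\le m\le 2b_{k+1}$, Propositions~\ref{prop:mono} and \ref{prop:est}(v) give $\Delta_{2t}(m)\gtrsim d_k+md_{k+1}/b_{k+1}$. This is the lower bound in Theorem~\ref{thm:even}. If $t>k$ it also gives the one in Theorem~\ref{thm:odd}, since both formulas then have order $m^2$. So let $t\le k$. We claim that for $m'\le m$,
\begin{equation}\label{eq:product}
\Delta_{2t+1}(m)\gtrsim\Delta_{2t}(m')\min\{1+\ln(m/m'),\ n/t\}.
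\end{equation}
Let $j=\lfloor\min\{\log_2(m/m'),n/(4t)\}\rfloor$ and take an extremal set of size $m'$. By averaging, there are $j$ coordinates on which at least half of its close pairs agree. Fixing these coordinates suitably leaves a set $\A'$ with $\N_{2t}(\A')\ge|\A'|\Delta_{2t}(m')/2$. The set $\A'\times\{0,1\}^j$ and Proposition~\ref{prop:mono} now give \eqref{eq:product}.

Taking $m'=b_k$ gives the term $d_k\ln(m/b_k)$, because $\ln(m/b_k)\lesssim\ln(n/k)\le n/t$. It remains to obtain $d_k(u/t)\ln(n/k)$ when $u\ge1$. For $k>n/3$ use Proposition~\ref{prop:est}(v). For $k\le n/3$ take $m'=b_{k-j}$ with $j=\lceil u/(2t)\rceil$. Then $\ln(m/m')$ and $n/t$ are both $\gtrsim j\ln(n/k)$, and termwise comparison gives $d_{k-j}/d_k\gtrsim\binom{k-j}t/\binom kt\gtrsim\min\{1,u/t\}$. So \eqref{eq:product} gives the required term.

\section{The dense case}\label{sec:dense}

We first bound the weighted count $\sum\lambda^{|x\triangle y|}$ up to a constant, and then pass to a fixed distance.

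\subsection{A hypercontractive inequality for sets}

Let $0<\sigma<\frac12<s<1$, and put
\[
\theta=\tfrac12\ln\tfrac{1-\sigma}\sigma,\qquad \gamma=2s-1,\qquad
\lambda=\frac{\sinh\gamma\theta}{\sinh\theta}\le\gamma,\qquad \beta=\lambda\sigma^s .
\]
For $p\in[0,1]$ write $p(1)=p$ and $p(0)=1-p$. Define
\[
F(p,q)=\sum_{x,y\in\{0,1\}}\lambda^{|x-y|}p(x)^sq(y)^s,\qquad Z=F(\sigma,\sigma).
\]
Let $Q_{p,q}$ be the law on $\{0,1\}^2$ proportional to the terms of this sum. Call $p$ \emph{extreme} if $|\ln(p(0)/p(1))|>2\theta+6$, and put $\Xi(p,q)=(p-q)^2+\one[p\text{ or }q\text{ is extreme}]$. The constants in the next two lemmas do not depend on $\sigma$ or $s$.

\begin{lemma}\label{lem:two}
$F(p,q)\le Z\exp\big(-c(1-s)\beta\,\Xi(p,q)\big)$. In particular $1\le Z\le4$.
\end{lemma}
\begin{proof}
For $p=1/(1+e^{2\phi})$ we have $F(p,p)=2(\cosh2s\phi+\lambda)/(2\cosh\phi)^{2s}$, which is even in $\phi$. With $g(\phi)=\sinh\gamma\phi/\sinh\phi$,
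\[
\frac d{d\phi}\ln F(p,p)=\frac{2s\,(g(\phi)-g(\theta))\tanh\phi}{\cosh2s\phi+\lambda}.
\]
Convexity of $x\coth x$ gives $(\ln g)'\le-(1-\gamma)(\coth\phi-1/\phi)$ for $\phi>0$. Hence $F(p,p)$ increases on $[0,\theta]$ and decreases afterwards. On $[\theta+2,\theta+3]$ its logarithmic derivative is at most $-c(1-s)\beta$. So $F(p,p)\le Z$ always, and $F(p,p)\le Ze^{-c(1-s)\beta}$ for extreme $p$. Finally,
\[
F(p,p)F(q,q)-F(p,q)^2=(1-\lambda^2)\big(p^s(1-q)^s-q^s(1-p)^s\big)^2\ge(1-\gamma)s^2(p-q)^2.\qedhere
\]
\end{proof}

By induction on $n$, all $f,g\ge0$ on $\{0,1\}^n$ therefore satisfy
\begin{equation}\label{eq:tensor}
\sum_{x,y}\lambda^{|x\triangle y|}f(x)g(y)\le Z^n\Big(\sum f^{1/s}\Big)^s\Big(\sum g^{1/s}\Big)^s .
\end{equation}
Let $\A,\A'\subseteq\{0,1\}^n$ be nonempty. Let $p_i=p_i(x_1,\dots,x_{i-1})$ be the conditional probability of $x_i=1$ for uniform $x\in\A$, and define $q_i$ likewise for $y\in\A'$. Draw $(x_i,y_i)$ from $Q_{p_i,q_i}$ for $i=1,\dots,n$ in turn. Call the resulting law $\Q$, and put $\Pi_i=\prod_{j\le i}(F(p_j,q_j)/Z)$. As $\prod_ip_i(x_i)=1/|\A|$ on $\A$,
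\begin{equation}\label{eq:path}
\lambda^{|x\triangle y|}=Z^n(|\A||\A'|)^s\,\Pi_n\,\Q(x,y)\qquad(x\in\A,\ y\in\A').
\end{equation}
Thus $\Gamma=\E_\Q\Pi_n\le1$ is the ratio of the two sides of \eqref{eq:tensor} for the indicators of $\A$ and $\A'$.

\begin{lemma}\label{lem:gain}
With $L=\ln\big(4^n/(|\A||\A'|)\big)$, we have $\Gamma\lesssim(1+\beta L)^{-(1-s)}$.
\end{lemma}

We postpone the proof and first deduce the upper bounds.

\begin{proof}[Proof of Theorems~\ref{thm:even} and \ref{thm:odd} in the dense case]
Let $r\in\{2t,2t+1\}$. If $u\le k^2/n$, the trivial bound $\Delta_r(m)\le m$ suffices, by Proposition~\ref{prop:est}(ii) and (iv). Otherwise $u\asymp k^2/n$. Take $\lambda$ and $v$ from Proposition~\ref{prop:est}(iii), so that $\lambda\asymp t/k$. We will show that
\begin{equation}\label{eq:densegoal}
\Delta_r(b_k)\lesssim\lambda^{2t-r}d_k.
\end{equation}
Then $\Delta_r(m)\lesssim(m/b_k)(k/t)^{r-2t}d_k$ by Proposition~\ref{prop:mono}. If $r=2t$ or $t\ge k/2$, Proposition~\ref{prop:est}(iv) finishes the proof. In the remaining case $k\asymp n$, $m\asymp b_k$ and $k\le2u$, and we are done again.

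Put $\sigma=k/n$ and define $s$ by $((n-k)/k)^{2s}=(n-k-t)/u$. Then $Q_{\sigma,\sigma}$ gives $00,01,10,11$ the probabilities $(n-k-t)/n,\ t/n,\ t/n,\ u/n$. Its marginals equal $\sigma$, which is equivalent to $\lambda=\sinh\gamma\theta/\sinh\theta$. So $\frac12<s<1$, the notation is consistent, and $\beta\asymp t/n$.

If $|\A|\le2b_k$ and $\A'=\A$, then $L\ge(1-2\sigma)^2n-2$, so $1+\beta L\gtrsim t/\omega_k^2$. Lemma~\ref{lem:gain} gives
\[
G_\A(\lambda):=\sum_{x,y\in\A}\lambda^{|x\triangle y|}\lesssim\mathcal G:=Z^nb_k^{2s}\big(\omega_k/\sqrt t\big)^{2-2s}.
\]
By Stirling's formula, $b_k\sigma^k(1-\sigma)^{n-k}\asymp\Omega_k/\sqrt k\lesssim\omega_k/\sqrt t$, and
\[
\frac{Z^n\lambda^{-2t}}{(\sigma^k(1-\sigma)^{n-k})^{2s}}=\frac{n^n}{u^ut^{2t}(n-k-t)^{n-k-t}}\asymp t\sqrt u\binom nk\binom kt\binom{n-k}t .
\]
Since $2s\ge1$, we get $\lambda^{-2t}\mathcal G\lesssim b_k\omega_k\binom kt\binom{n-k}t\sqrt v\lesssim b_kd_k(1+(1-\lambda)\sqrt v)$. As $\N_r(\A)\le\lambda^{-r}G_\A(\lambda)$, this proves \eqref{eq:densegoal} when $(1-\lambda)\sqrt v\le1$. Otherwise it suffices to show, for a left-compressed down-set $\A$ of size $b_k$, that
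\begin{equation}\label{eq:local}
\N_r(\A)\lesssim\frac{\lambda^{-r}\mathcal G}{(1-\lambda)\sqrt v}+\lambda^{2t-r}b_kd_k .
\end{equation}
Let $c_1$ be a small constant.

\paragraph{Case (1): $t\le c_1k$.} Here $k\asymp n$, $v\asymp t$ and $\lambda\asymp t/n$. Put $P_j(z)=(1-z^2)^j(1+z)^{n-2j}$. The Fourier expansion of $\one_\A$ gives
\[
G_\A(z)=\sum_{j\le n/2}\big(w_jP_j(z)+w_j'P_j(-z)\big),\qquad w_j,w_j'\ge0,\quad\sum(w_j+w_j')=|\A|.
\]
Moreover $\sum(w_j+w'_j)P_j(\lambda)\le G_\A(\lambda)+G_\A(-\lambda)\lesssim\mathcal G$. Let $z=\lambda e^{\mathrm i\phi}$ with $|\phi|\le\pi$. Choose $c_2$ small and then $c_1$ small. If $n-2j\le c_2n$, then $|P_j(\pm z)|\le\exp(c_2n\lambda+n\lambda^2)\le e^t$. For the other $j$,
\[
|P_j(z)|\le P_j(\lambda)\exp\big((Cn\lambda^2-cc_2n\lambda)\phi^2\big)\le P_j(\lambda)e^{-c't\phi^2}.
\]
Now $\N_r(\A)$ is the coefficient of $z^r$ in $G_\A(z)/(1-z)$. Cauchy's formula on $|z|=\lambda$ gives $\N_r(\A)\lesssim\lambda^{-r}(\mathcal G/\sqrt t+e^tb_k)$. Since $d_k\ge\lambda^{-2t}(t^t/t!)^2\gtrsim\lambda^{-2t}e^t$, this proves \eqref{eq:local}.

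\paragraph{Case (2): $t>c_1k$.} Here $\lambda\gtrsim1$ and $v\asymp u\asymp\sigma^2n\asymp\sigma t$. Let $\A^*$ be the closure of $\A$ under the transpositions of the blocks $\{2j-1,2j\}$. If $x\in\A^*$, then $\{j-1:j\in x,\ j\ge2\}\in\A$. Hence $|\A^*|\le2b_k$. For $x,y\in\A^*$ let $V$ be the number of blocks that contain exactly one element of $x$ and exactly one element of $y$.

Give each pair the weight $\lambda^{|x\triangle y|}$. Conditionally on the orbits of $x$ and $y$, their distance is a constant plus twice a binomial variable with parameters $V$ and $\lambda^2/(1+\lambda^2)$. So the pairs with $V\ge cu$ at any given distance have total weight $\lesssim\mathcal G/\sqrt u$.

For the other pairs apply \eqref{eq:path} to $\A^*$. If neither $p_i$ nor $q_i$ is extreme, each outcome of step $i$ has probability $\gtrsim\sigma^2$. So the event that this holds at half of the even steps while $V<cu$ has probability at most $e^{-cu}$. If it fails at half of the even steps, then $\Pi_n\le e^{-c(1-s)t}$ by Lemma~\ref{lem:two}. We have
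\[
1-\lambda\le\ln(1/\lambda)=\int_\gamma^1\theta\coth(x\theta)\,dx\le(1-\gamma)(\theta+1/\gamma)\lesssim(1-s)/\sigma,
\]
so $(1-s)t\gtrsim(1-\lambda)u\gtrsim\sqrt u$. Also $\lambda\sigma^s\asymp t/n\asymp\sigma$ gives $\sigma^{1-s}\asymp1$, so $t^{1-s}\lesssim\sqrt u$. Therefore the pairs with $V<cu$ have weight $\lesssim Z^nb_k^{2s}e^{-c\sqrt u}\lesssim\mathcal G/\sqrt u$. Summing over the distances up to $r$ gives \eqref{eq:local}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}

The idea is to build $J\asymp\sqrt{\beta L}$ shifted copies of each set and apply \eqref{eq:tensor} to their sums. The left side grows by a factor $J^2$, and the right side only by $J^{2s}$.

Fix $\sigma$, $s$ and an upper bound on $n$. Choose $n\ge0$, $\A$ and $\A'$ to maximize $\Gamma(1+\beta L)^{1-s}$. It suffices to bound this maximum. Since $\Gamma\le1$, we may assume that $(1-s)\beta L$ exceeds a large constant.

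\paragraph{Consequences of maximality.} Let $\Gamma_i,L_i$ be the values of $\Gamma,L$ for the sections of $\A$ and $\A'$ that remain after $i$ steps. The conditional expectation of $\Pi_n$ after $i$ steps is $\Pi_i\Gamma_i$. Also $L_n=0$ and $L_{i-1}-L_i=\ln(4p_i(x_i)q_i(y_i))\le\ln4$. Let $T$ be the first time with $L_T\le L/2$. Then $L_T\ge L/4$, so maximality gives $\Gamma_T\le2\Gamma$.

Put $\xi_i=|1-2p_i|$ and $\zeta_i=|1-2q_i|$. Then
\[
L_{i-1}-L_i\le(2p_i(x_i)-1)+(2q_i(y_i)-1)=\pm\xi_i\pm\zeta_i .
\]
Each sign has conditional mean $O(\xi_i+\zeta_i)$, so the right side has conditional mean and variance $O(\xi_i^2+\zeta_i^2)$. Let $\ell=c_3L$ with $c_3$ small, and let $\mathcal E$ be the event that
\[
\sum_{i\le T}(\xi_i^2+\zeta_i^2)\ge4\ell\qquad\text{and}\qquad\sum_{i\le T}\Xi(p_i,q_i)\le\ell/32 .
\]
By Kolmogorov's maximal inequality, the first condition fails with probability $O(1/L)$. If the second fails, then $\Pi_T\le e^{-c(1-s)\beta L}$. Hence
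\begin{equation}\label{eq:good}
\E_\Q[\Pi_T\Gamma_T\one_{\mathcal E}]\ge0.9\,\Gamma,\qquad \Pi_T\Gamma_T\le2\Gamma .
\end{equation}
Put $\bar\xi_i=\xi_i$ if $p_i$ is defined and not extreme and $\sum_{j<i}\bar\xi_j^2<\ell$, and put $\bar\xi_i=0$ otherwise. This is a function of $x_1,\dots,x_{i-1}$ alone, and $\sum\bar\xi_i^2\le\ell+1$. Define $\bar\zeta_i$ likewise. Since $\zeta_i^2\le2\xi_i^2+8(p_i-q_i)^2$, on $\mathcal E$ we have $\sum_{i\le T}\bar\xi_i^2\ge\ell$, and thus $\bar\xi_i=0$ for $i>T$. The same holds for $\bar\zeta_i$.

\paragraph{The shifted copies.} Let $\delta=\eta\sqrt{\beta/L}$ with $\eta$ a small constant, and let $J=\lfloor\delta\ell/128\rfloor$. We may assume that $J$ is large. For $1\le j\le J$, the \emph{$j$-shift} turns an input $\tilde x$ into a random output $x$, one coordinate at a time; $p_i$ and $\bar\xi_i$ are computed from the output. The shift is \emph{complete} once the sum of $\bar\xi_i$ over the flipped coordinates is at least $j$. If it is not yet complete and $p_i(\tilde x_i)>\frac12$, it flips $\tilde x_i$ with probability $\delta\bar\xi_i$. In all other cases it copies $\tilde x_i$.

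Let $W_j$ be the sum of $\ln(p_i(\tilde x_i)/p_i(x_i))$ over the flipped coordinates. Let $I_j$ indicate that the shift ends complete with $x\in\A$, and define
\[
f(\tilde x)=\sum_{j\le J}\E\big[I_je^{sW_j}\big].
\]
Define $g$ in the same way from $\A'$. For fixed $\tilde x$, run all the shifts with the same coins. Each flip adds at least $\bar\xi_i$ to $W_j$, so $W_{j+2}\ge W_j+1$ whenever the $(j+2)$-shift is complete. Thus $\sum I_je^{sW_j}\lesssim(\sum I_je^{W_j})^s$, and Jensen's inequality gives $f(\tilde x)^{1/s}\lesssim\sum_j\E[I_je^{W_j}]$.

For $x\in\A$ we have $e^{W_j}=|\A|\prod_ip_i(\tilde x_i)$. Hence $\sum_{\tilde x}\E[I_je^{W_j}]/|\A|$ is the probability of an event in the process that draws $\tilde x_i$ from $p_i$ and then shifts it. It follows that
\begin{equation}\label{eq:norms}
\sum f^{1/s}\lesssim J|\A|,\qquad\sum g^{1/s}\lesssim J|\A'|.
\end{equation}

\paragraph{The cross terms.} Let $\Q_{jj'}$ be the process that draws $(\tilde x_i,\tilde y_i)$ from $Q_{p_i,q_i}$, and obtains $x_i$ and $y_i$ by an independent $j$-shift and $j'$-shift. As in \eqref{eq:path},
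\begin{equation}\label{eq:cross}
\sum_{\tilde x,\tilde y}\lambda^{|\tilde x\triangle\tilde y|}f(\tilde x)g(\tilde y)=Z^n(|\A||\A'|)^s\sum_{j,j'\le J}\E_{\Q_{jj'}}\big[\Pi_n\one_{\text{both complete}}\big].
\end{equation}
If $p_i$ is not extreme, flipping the first bit changes a probability under $Q_{p_i,q_i}$ by a factor $O(1/\beta)$, and similarly for $q_i$. As $\delta^2\le\beta$, the conditional law of $(x_i,y_i)$ has $\chi^2$-divergence $O(\delta^2(\bar\xi_i^2+\bar\zeta_i^2)/\beta)$ from $Q_{p_i,q_i}$. By the chain rule and convexity, the law of $(x,y)$ under $\Q_{jj'}$ has relative entropy $O(\eta^2)$ with respect to $\Q$. For small $\eta$, their total variation distance is at most $0.1$.

On $\mathcal E$, the steps with $|p_i-q_i|\le\frac14$ contribute at least $\ell/2$ to $\sum\bar\xi_i^2$. At each of them with $\bar\xi_i>0$, we have $p_i(\tilde x_i)>\frac12$ with probability at least $1/32$. So if $\mathcal E$ holds and the $j$-shift ends incomplete, the sum of $\bar\xi_i$ over the flips is below $J$ while its compensator is at least $2J$. The difference is a martingale with variance $O(J)$, so this has probability $O(1/J)\le0.05$. The same holds for the $j'$-shift.

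On $\mathcal E$ there are no flips after time $T$, so the process then continues as under $\Q$. By \eqref{eq:good}, each expectation in \eqref{eq:cross} is at least $(0.9-0.2-0.2)\Gamma$. Comparing with \eqref{eq:tensor} and \eqref{eq:norms} gives $J^2\Gamma\lesssim J^{2s}$. Since $J\asymp\sqrt{\beta L}$, the lemma follows.\qed

\section{The sparse case}\label{sec:sparse}

Assume that $k^2<c_0n(u+1)$, so that $u\ge0$. Write $r=2t+\chi$ with $\chi\in\{0,1\}$, and put
\[
\nu=\frac nk,\qquad\mu=\frac k{u+1},\qquad M=\frac m{\binom nk},\qquad d=\binom kt\binom{n-k}t .
\]
Then $1\le\mu<c_0\nu$, $1\le M\le2\nu$, $M\asymp m/b_k$, $d\le d_k$ and $dM\mu/\nu\lesssim md_{k+1}/b_{k+1}$. So it suffices to prove, for a left-compressed down-set $\A$ of size $m$, that
\begin{equation}\label{eq:goal}
\N_r(\A)\lesssim md\,\Phi,\qquad\text{where }\ \Phi=1+\frac{M\mu}\nu+\chi\Big(\ln M+\frac ut\ln\nu\Big).
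\end{equation}
We choose three absolute constants in turn: a small $\eps_0$ with $1/\eps_0\in10\mathbb N$, a large $K$, and finally $c_0$. Other constants in this section may depend on $\eps_0$ and $K$, but not on $c_0$, so $\nu$ is as large as we need. Put $\eps=\eps_0$ if $\mu\le\nu^{\eps_0/3}$, and $\eps=\eps_0/12$ otherwise. Then
\begin{equation}\label{eq:gap}
\mu\le\nu^{\eps/3}\qquad\text{or}\qquad\mu\ge\nu^{4\eps}.
\end{equation}

\subsection{Splitting the pairs into classes}

Put $\kappa=\lceil k/t\rceil$ if $t\le k/6$ and $\kappa=1$ otherwise, and let $B=\lceil\kappa\nu^{1-\eps}\rceil$. Call a set $z$ \emph{light} if $|z\cap[jB]|<j\kappa$ for all $j\ge1$.

\begin{lemma}\label{lem:count}
A left-compressed family of $l$-sets that contains a light set has at least $\lfloor\nu^{1-\eps}\rfloor^{l-2\kappa}$ members.
\end{lemma}
\begin{proof}
Put $q=\lfloor\nu^{1-\eps}\rfloor$. The $j$th element of a light set exceeds $(j-\kappa)q$. Move the first $2\kappa$ elements to $[2\kappa]$, and for $j>2\kappa$ move the $j$th anywhere in $((j-\kappa-1)q,(j-\kappa)q]$.
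\end{proof}

Consider $x,y\in\A$ with $|x\triangle y|\le r$. Among the multiples $h\ge0$ of $B$, take the largest maximizer of $|(x\cup y)\cap[h]|-\kappa h/B$. Put $x'=x\cap[h]$ and $x''=\{j-h:j\in x,\ j>h\}$, and likewise for $y$. Then $x''\cup y''$ is light, and
\begin{equation}\label{eq:heavy}
|(x'\cup y')\cap(h',h]|\ge\kappa(h-h')/B\qquad\text{for each multiple $h'\in[0,h]$ of $B$}.
\end{equation}
Define
\begin{gather*}
w=|x'\cup y'|,\qquad h_1=\min\{h,\lceil w\nu^{1/10}\rceil\},\qquad w_2=|(x'\cup y')\setminus[h_1]|,\qquad n'=n-h,\\
u'=|x''\cap y''|,\qquad t_1=|x''\setminus y''|,\qquad t_2=|y''\setminus x''|,\qquad l_1=u'+t_1,\qquad l_2=u'+t_2,\\
\delta=|x'\triangle y'|,\qquad i=u'-u,\qquad J=|i|+w/\ln\nu+w_2 .
\end{gather*}
We have $m\le(e\nu)^{k+1}$, so $w\le2\log_2m\lesssim k\ln\nu$, and $l_1,l_2\le5k$ by Lemma~\ref{lem:count}. By \eqref{eq:heavy}, $h\le2w\nu^{1-\eps}\le n/2$.

Give the coordinates in $[h_1]$, $(h_1,h]$ and $(h,n]$ the \emph{costs} $\frac1{10}$, $1-\eps$ and $1$ respectively. Losing a factor $2$, we count only the pairs for which $y\setminus x$ costs no more than $x\setminus y$, with $|y\setminus x|\le|x\setminus y|$ in case of a tie. Write the cost of $y\setminus x$ as $t-a$. Then $a\in\eps\mathbb Z$, and $a\ge0$ because one of the two differences has at most $t$ elements. With $\delta_1=|(x\triangle y)\cap[h_1]|$, adding the two costs gives
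\[
0.9\,\delta_1+\eps(\delta-\delta_1)\le2a+\chi .
\]
Hence $\delta$, $|t_1-t|$ and $t-t_2\ge0$ are all $O(1+a)$. If $a=0$, the rule for ties forces $|y\setminus x|=t$, so
\begin{equation}\label{eq:azero}
y'\subseteq x',\qquad t_2=t,\qquad\delta_1\le\chi,\qquad\delta\le\chi/\eps .
\end{equation}
We write $f\preceq g$ for $f\le C^{1+a}g$.

A \emph{class} is a nonempty set consisting of all counted pairs with given $(h,x',y',u',t_1,t_2)$. Let $X$ be the family of $l_1$-subsets of $[n']$ that extend $x'$ to a member of $\A$, and define $Y$ from $l_2$ and $y'$. Both are left-compressed. Let $\alpha=|X|/\binom{n'}{l_1}$ and $\beta=|Y|/\binom{n'}{l_2}$.

For $l\le5k$ we have $\binom{n'}l\ge C^{-|l-k|}\nu^{l-k}e^{-w/100}\binom nk$. Deleting elements of $x'$ shows that $|X|\le m2^{-|x'|}$. Replacing $x'$ by subsets of $[h_1]$ shows that $|X|\le m\nu^{-|x'\setminus[h_1]|/10}$. The same holds for $Y$. Hence $J\lesssim k$, and
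\begin{gather}
\beta\preceq C^{|i|}M\nu^{t-t_2-i}e^{-w/2},\label{eq:beta}\\
\max\{\alpha,\beta\}\le\nu^{C'(1+a)+2i_--J/20}.\label{eq:crude}
\end{gather}
For \eqref{eq:crude} we took the geometric mean of the two bounds; the constant $C'$ does not depend on $K$.

Choose a uniformly random pair of subsets of $[n']$ with parameters $(u',t_1,t_2)$. Let $P$ be the probability that it lies in $X\times Y$ and has light union. Put
\[
S=|X|+\nu^{-K(1+a)}|Y|,\qquad\psi=\binom{n'}{l_1}\frac PS\le1,\qquad\rho=\kappa^{t-t_1}\binom{l_1}{t_1}\Big/\binom kt .
\]
If $l_1,l_2\gtrsim k$, then $\binom{n'}{l_1}\beta\le\nu^{O(1+a)}S$, so
\begin{equation}\label{eq:floor}
\binom{n'}{l_1}\alpha^{1-\eta}\beta^\eta\preceq S\qquad\text{for }0\le\eta\lesssim1/\ln\nu .
\end{equation}
Define $\Theta$ by writing the number of pairs in the class as $d\,S\,\kappa^{\chi-\delta}\nu^{t_2-t}\Theta$. This number is at most $\binom{n'}{l_1}\binom{l_1}{t_1}\binom{n'-l_1}{t_2}P$. Since $t_1+t_2+\delta\le r$ and $\binom{n'-l_1}{t_2}\preceq\binom{n-k}t(t/n)^{t-t_2}e^{C|i|t/n}$, we get
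\begin{equation}\label{eq:theta}
\Theta\preceq e^{C|i|/(\kappa\nu)}\rho\,\psi .
\end{equation}
Call the class \emph{degenerate} if $t\le C_1(1+a)$, where $C_1$ is so large that all other classes have $t\ge10^6$ and $t_1,t_2\in[t/2,2t]$. As $k\le6\kappa t$, we always have $\rho\le C^t$ and $J/\kappa\lesssim t$. Hence
\begin{equation}\label{eq:deg}
\Theta\preceq e^{-J/\kappa}\qquad\text{for degenerate classes}.
\end{equation}
Splitting $S$ into its two terms gives $\N_r(\A)\le2d(\Sigma_1+\Sigma_2)$, where
\[
\Sigma_1=\sum_{\text{classes}}|X|\,\kappa^{\chi-\delta}\nu^{t_2-t}\Theta,\qquad
\Sigma_2=\sum_{\text{classes}}\nu^{-K(1+a)}|Y|\,\kappa^{\chi-\delta}\nu^{t_2-t}\Theta .
\]

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item[(i)] The classes with $\Theta\le\nu^{K(1+a)/2}e^{-cJ/\kappa}$ contribute $O(m\kappa^\chi)$ to $\Sigma_2$.
\item[(ii)] The classes with $a>0$ and $\Theta\preceq\nu^{a/2}e^{-cJ/\kappa}$ contribute $O(m\kappa^\chi)$ to $\Sigma_1$.
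\item[(iii)] The classes with $a=0$ and $\Theta\lesssim e^{-cJ/\kappa}$ contribute $O(m(\kappa\ln\nu)^\chi)$ to $\Sigma_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{type} of a class records the sizes of $x\setminus y$ and $y\setminus x$ in each of the three zones. There are $O((1+a)^6)$ types for each $a$. Rewrite $\Sigma_1$ as a sum over $x\in\A$, then over the type, then over $h$, and then over $y'$. The first three determine $x'$, $i$, $w$ and $w_2$. For fixed $x$ and type, \eqref{eq:heavy} shows that at most $\delta+2$ values of $h$ put $i$ in any given interval of length $\kappa$. So $\sum_he^{-c|i|/\kappa}\preceq1$.

The elements of $y'\setminus x'$ have total cost $t-a-t_2$, and there are at most $2w\nu^{b}$ choices for one of cost $b$. Therefore
\begin{equation}\label{eq:choices}
\#\{y'\}\preceq\frac{w^\delta}{\delta!}\,\nu^{t-t_2-a}.
\end{equation}
Also $(w^\delta/\delta!)\,e^{-cw/(\kappa\ln\nu)}\preceq(\kappa\ln\nu)^\delta$. So in (ii), each $x$ and type contribute $\preceq\kappa^\chi(\ln\nu)^\delta\nu^{-a/2}$. As $a\ge\eps$ and $\nu$ is large, this contribution is at most $\kappa^\chi\nu^{-a/4}$, which is summable. In (iii), \eqref{eq:azero} leaves at most $w^{\delta_1}w_2^{\delta-\delta_1}$ choices of $y'$, and each $x$ contributes $O(\kappa^\chi(\ln\nu)^{\delta_1})$. For (i), sum over $y\in\A$ instead. There are at most $(2w\nu)^\delta/\delta!$ choices of $x'$, so for large $K$ each $y$ and type contribute at most $\kappa^\chi\nu^{-1-a}$.
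\end{proof}

\subsection{The case $t\le k/6$}

Here $\kappa\asymp u/t$, so \eqref{eq:goal} follows from Lemma~\ref{lem:sum} and the next lemma.

\begin{lemma}
If $t\le k/6$, then every class has $\Theta\preceq e^{-cJ/\kappa}$.
\end{lemma}
\begin{proof}
By \eqref{eq:deg} we may assume that $t/2\le t_1\le2t\le k/3$. Comparing consecutive binomial coefficients gives $\rho\preceq\exp((4i_+-i_-/2)/\kappa)$. So the bound $\psi\le1$ suffices if $i_-\ge c_4J$ or $J\le C_4(1+a)\kappa$. Take $c_4$ small and $C_4$ large. In the remaining case $l_1,l_2\ge k/2$, and \eqref{eq:crude} gives $\alpha,\beta\le\nu^{-J/40}$. Also $W:=\lfloor J/(320\eps)\rfloor\ge2\kappa/\eps$. By \eqref{eq:theta}, it suffices to prove $\psi\preceq e^{-5J/\kappa}$.

Write $(x,y)$ for the random pair that defines $P$. Let $I\le n'$ be the largest index with $|(x\cup y)\cap[I]|\le W$. Call the pair \emph{bad} if $I>W\nu^{1+\eps}$, or if for some $W'>W$ fewer than $W'/(100\kappa)$ of the first $W'$ elements of $x\cup y$ lie in $x\triangle y$.

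In the first case $x$ has at most $W$ elements in an initial interval where at least $W\nu^\eps/2$ are expected. The $l_1$-sets form a distributive lattice under compression, so by the FKG inequality \cite{FKG} this event is negatively correlated with $x\in X$. In the second case, for some $j\ge0$, fewer than $2^jW/(50\kappa)$ of the first $\lceil2^{j-1}W\rceil$ elements of $x$ lie outside $y$. Given $x$, the expected number is at least $2^jW/(20\kappa)$. By Chernoff's bound for sampling without replacement,
\[
\Pr(x\in X,\ \text{bad})\lesssim\alpha e^{-c'W/\kappa}\le\alpha e^{-5J/\kappa},
\]
since $c'$ does not depend on $\eps$ and $\eps$ is small.

For the other pairs, reveal the coordinates from right to left. Let $\alpha_j,\beta_j$ be the conditional probabilities of $x\in X$ and $y\in Y$ given the coordinates after $j$. Stop at $I$, or earlier if $(x\cup y)\cap[j]$ has more than $j/2$ elements or has a proportion less than $1/(100\kappa)$ in $x\triangle y$. A pair that is not bad and has light union reaches $I$. We claim that the stopped process $(\alpha_j\beta_j)^s$ is a supermartingale, where $2s=1+1/(1600\kappa)$.

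One step multiplies $\alpha_j$ by $\phi_1(x_j)$ and $\beta_j$ by $\phi_2(y_j)$. Each factor $\phi$ has mean $1$, and $\phi(1)\le\phi(0)\le2$ by compression and the stopping rule. If $(q_{ab})$ is the conditional law of $(x_j,y_j)$, their correlation is at most
\[
\frac{q_{11}}{\sqrt{(q_{11}+q_{10})(q_{11}+q_{01})}}\le\sqrt{\frac{q_{11}}{1-q_{00}}}\le1-\frac1{200\kappa}.
\]
By Cauchy--Schwarz, $\E\phi_1^s\phi_2^s$ is at most the geometric mean of the two values of $\E\phi^{2s}-\Var(\phi^s)/(200\kappa)$. Both are at most $1$, since $\E\phi^{2s}\le1+(2s-1)\Var\phi$ and $\Var(\phi^s)\ge\Var(\phi)/8$. This proves the claim.

At time $I$, the conditional probability of $X\times Y$ is at most $\sqrt{\alpha_I\beta_I}$. If $I\le W\nu^{1+\eps}$, then $\binom Il\le e^W\nu^{(1+\eps)l}$ for all $l$. If moreover a completion in $X\times Y$ with light union exists, Lemma~\ref{lem:count} gives $\alpha_I,\beta_I\ge\nu^{-4\eps W}$. So the pairs that are not bad contribute to $P$ at most
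\[
(\alpha\beta)^s\nu^{4\eps W(2s-1)}\le\sqrt{\alpha\beta}\;\nu^{-(2s-1)J/80}.
\]
They also contribute at most $\alpha$. A weighted geometric mean of these two bounds is $\alpha^{1-\eta}\beta^\eta e^{-5J/\kappa}$, with $\eta\asymp1/\ln\nu$. Now apply \eqref{eq:floor}.
\end{proof}

\subsection{The case $t>k/6$}

Now $\kappa=1$. Put $\mu'=100k/(u'+1)\ge16$. Since $\binom{l_1}{t_1}\preceq\binom{u'+t}{u'}$, comparing consecutive binomial coefficients in \eqref{eq:theta} gives
\begin{equation}\label{eq:growth}
\Theta\preceq(\mu')^i\psi\quad(i\ge0),\qquad\Theta\preceq(1.1u/k)^{|i|}\psi\quad(i<0).
\end{equation}
Here $1.1u/k\le0.92$, and $100\mu/(1+i)\le\mu'\le100\mu$ for $i\ge0$. We need finer bounds on $\psi$ than before.

\begin{lemma}\label{lem:neg}
Let $z_1,\dots,z_q$ be uniformly random disjoint subsets, of prescribed sizes, of an ordered set. If $f_1,\dots,f_q\ge0$ are left-compressed, then $\E\prod f_j(z_j)\le\prod\E f_j(z_j)$.
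\end{lemma}
\begin{proof}
Let $p_j$ be the probability that $z_j$ contains the last element. By compression, the conditional means of $f_j(z_j)$ without and with this element are $e_j$ and $(1-\eta_j)e_j$, where $0\le\eta_j\le1$. Condition on the location of the last element and use induction. This gives the bound $(1-\sum p_j\eta_j)\prod e_j\le\prod(1-p_j\eta_j)e_j$.
\end{proof}

\begin{lemma}\label{lem:light}
Put $\gamma_*=1-1/\ln\nu$ if $\mu'\ge\nu^{4\eps}$, and $\gamma_*=100\ln\mu'/\ln\nu$ otherwise.
\begin{enumerate}
\item[(i)] If the class is not degenerate, or if $a=0$, then $\psi\preceq\beta^{\gamma_*}$.
\item[(ii)] If $a=0$, then $\psi\lesssim\nu^{2\eps u'}\beta^{0.99}$.
\item[(iii)] If $a=\chi=0$, then $\psi\lesssim\beta+u'/k$.
\item[(iv)] If $a=0$ and $\beta\ge\nu^{-1/2}$, then $\xi\psi\lesssim\beta e^\xi+(u'/k)\ln\nu$ for all $\xi\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
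Let $z$ be a uniform $u'$-subset of $[n']$. Let $g_1(z)$ be the proportion of its supersets of size $l_1$ that lie in $X$, and define $g_2$ from $Y$. By Lemma~\ref{lem:neg}, $P\le\E[g_1g_2\one_{z\text{ light}}]$.

\paragraph{Parts (i) and (ii).} In both parts $t_2\ge k/12$. Put $f=(\one_Y+\beta)/2$ and reveal the elements of $z$ in random order. Let $G_j\in[\beta/2,1]$ be the mean of $f$ over the $l_2$-sets containing the first $j$ of them. Then $G_0=\beta$ and $g_2\le2G_{u'}$. We have $G_{j+1}=G_j\phi$, where $\phi$ is a nonincreasing function of the next element, with mean $1$ and $\phi\le12\nu$.

Consider the law proportional to $f$ of the remaining $l=l_2-j\ge k/12$ elements. Its relative entropy with respect to the uniform law is at most $\ln(1/G_j)$. By Maclaurin's inequality, the product of $\phi$ over a uniform $l$-set has mean at most $1$. So the Gibbs variational inequality gives
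\begin{equation}\label{eq:ent}
\E[\phi\ln\phi-\phi+1]=\E[\phi\ln\phi]\le\frac{\ln(1/G_j)}l\le\frac{12}k\ln\frac1{G_j}.
\end{equation}
Let $\Lambda=\nu^{2\eps}$. By \eqref{eq:ent}, $\phi>\Lambda$ only on the first $12\nu^{1-2\eps}\ln(2/\beta)$ unused coordinates. For light $z$ this happens in at most $24\nu^{-\eps}\ln(2/\beta)$ steps. Let $U_j$ be the product of $\min\{1,\Lambda/\phi\}$ over the first $j$ steps, and put $\eta_0=\nu^{-\eps/2}$. For light $z$ we get $U_{u'}\ge\beta^{\eta_0}/2$, and so $g_2(z)\le4\Lambda^{u'}\beta^{1-\eta_0}$. This proves (ii).

If $a=0$ and the class is degenerate, then $k$ and $\mu'$ are bounded and $\beta\ge\nu^{-C}$, so (i) is trivial. Assume that the class is not degenerate. Define $\gamma\in(0,1]$ by $\Lambda^\gamma=\min\{\Lambda,\sqrt{\mu'}\}$. For $0\le\tau\le\gamma$, a comparison of second derivatives shows that
\[
\phi\min\{\phi,\Lambda\}^\tau\le1+(1+\tau)(\phi-1)+2\tau\Lambda^\gamma(\phi\ln\phi-\phi+1).
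\]
Put $\gamma_j=\gamma(1-24\Lambda^\gamma/k)^{u'-j}$, noting that $24\Lambda^\gamma/k\le\frac12$. By \eqref{eq:ent} and the last inequality, $G_j^{1+\gamma_j}U_j^\gamma$ is a supermartingale. Hence
\[
\E\big[g_2^{1+\gamma}\one_{z\text{ light}}\big]\lesssim\beta^{1+\gamma'},\qquad\text{where }\gamma'=\gamma\big(e^{-4800/\sqrt{\mu'}}-\eta_0\big).
\]
The same holds for $g_1$ and $\alpha$. Since $g_2\le g_2^\gamma$, H\"older's inequality gives
\[
P\lesssim\alpha^{1-\eta}\beta^{\eta}\beta^{\gamma'},\qquad\eta=\frac{\gamma-\gamma'}{1+\gamma}\lesssim\frac1{\ln\nu}.
\]
If $\mu'\ge\nu^{4\eps}$, then $\gamma=1$ and $\gamma'\ge\gamma_*$. Otherwise $\gamma=\ln\mu'/(4\eps\ln\nu)$ and $\gamma'\ge e^{-1201}\gamma\ge\gamma_*$, as $\eps$ is small. Now \eqref{eq:floor} gives (i).

\paragraph{Parts (iii) and (iv).} Let $x$ be a uniform $l_1$-set, and let $H(x)$ be the mean of $g_2$ over its $u'$-subsets. Then $P\le\E[g_1g_2]=\E[\one_XH]$. If $u'=0$, then $H=\beta$ and we are done. Otherwise $x$ contains $q=\lfloor l_1/u'\rfloor\gtrsim k/u'$ random disjoint $u'$-sets $z_j$, and $qH(x)=\E[\sum g_2(z_j)\mid x]$. The function $g_2$ is left-compressed. By Jensen's inequality and Lemma~\ref{lem:neg},
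\[
\Var H\le\E[g_2^2]/q,\qquad\E e^{\xi qH}\le\exp(q\beta e^\xi).
\]
In (iii) we have $X=Y$, so $\E g_2^2\le\beta^2+(\beta\,\E g_2^2/q)^{1/2}$. Thus $P\le\E g_2^2\le2\beta^2+\beta/q$. In (iv), choose $L\asymp\ln\nu$ so large that $\binom{n'}{l_1}e^{-L}\le\nu^{-K}|Y|$, and put $H_0=(L/q+\beta e^\xi)/\xi$. Then $\E(H-H_0)_+\le e^{-L}/(\xi q)$, so $P\le(\alpha+e^{-L})H_0$ and $\psi\le H_0$.
\end{proof}

\subsection{Finishing the proof}

It remains to show that $\Sigma_1+\Sigma_2\lesssim m\Phi$ when $t>k/6$. Degenerate classes with $a>0$ are handled by \eqref{eq:deg} and Lemma~\ref{lem:sum}, so we discard them. For the others we use Lemma~\ref{lem:light}(i). Lowering its exponent to $0.01/\ln\nu$, and using \eqref{eq:crude} and \eqref{eq:growth}, gives
\begin{equation}\label{eq:weak}
\Theta\preceq(\mu')^{i_+}e^{-cJ}.
\end{equation}

\paragraph{The sum $\Sigma_2$.} We check that Lemma~\ref{lem:sum}(i) applies to every class. For $i\le0$ use \eqref{eq:weak}. If $i>0$ and $\mu'<\nu^{4\eps}$, then \eqref{eq:crude} gives $\Theta\preceq(\mu')^{100C'(1+a)-4J}$. If $i>0$ and $\mu'\ge\nu^{4\eps}$, then \eqref{eq:beta} gives $\Theta\preceq\nu^{1+t-t_2}(C\mu/\nu)^ie^{-w/3}$, and $J\le i+2w$. Both bounds suffice when $K$ is large and $c_0$ is small.

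\paragraph{The classes with $a>0$ in $\Sigma_1$.} By \eqref{eq:weak} and Lemma~\ref{lem:sum}(ii), we may assume that $i\ge1$ and $(\mu')^i>\nu^{a/2}$. Then $a<2i$. By \eqref{eq:gap}, either $i\ge2$ or $\mu'\ge\nu^{4\eps}$.

Fix $x$, the type and $h$, as in the proof of Lemma~\ref{lem:sum}. There are at most $w^\delta/\delta!$ choices of $x'\cap y'$, and each is contained in at most $m2^{-(w-\delta)}$ members of $\A$. So for each such choice, \eqref{eq:beta} also bounds the sum of $\beta$ over the corresponding sets $y'$. With \eqref{eq:choices} and H\"older's inequality,
\[
\sum_{y'}\nu^{t_2-t}\Theta\preceq\frac{w^\delta}{\delta!}\,(\mu')^i\,\nu^{-a(1-\gamma_*)}\big(C^iM\nu^{-i}e^{-w/2}\big)^{\gamma_*}.
\]
If $\mu'\ge\nu^{4\eps}$, then the left side is at most $(C\mu/\nu)^iM$, because $a<2i$. Otherwise $i\ge2$, so $C^iM\nu^{-i}\le\nu^{-0.4i}$. As $\gamma_*\le\frac14$, the left side is then at most $\nu^{-a/2}2^{-i}$. Summing over $h$, the type and $x$ gives $O(m+mM\mu/\nu)$.

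\paragraph{The classes with $a=0$ in $\Sigma_1$.} By \eqref{eq:azero}, there are at most $R=(1+w)^\chi(1+w_2)^{\chi/\eps}$ choices of $y'$. So it suffices to show that $R\Theta\lesssim\Phi e^{-c|i|}$ for each class. Write $\beta=\nu^{-\tau}$. By \eqref{eq:beta} and \eqref{eq:crude},
\[
\beta\lesssim C^{|i|}M\nu^{-i}e^{-w/2},\qquad w/\ln\nu+w_2\lesssim1+|i|+\tau .
\]
In particular $\tau\ge0.4i$ when $i\ge2$. There are four cases.

\emph{(1) $i<0$.} Here $\psi\lesssim e^{-\tau}$, so $R\Theta\lesssim(\ln\nu)^\chi(1+|i|)^C(1.1u/k)^{|i|}\lesssim\Phi e^{-c|i|}$.

\emph{(2) $i\ge0$ and $\mu'\ge\nu^{4\eps}$.} Here $\psi\lesssim\beta^{1-1/\ln\nu}$. For $i\ge1$, the bound $R\le(1+w)^C$ gives $R\Theta\lesssim(C\mu/\nu)^iM$. For $i=0$, use $(1+w_2)^C\beta^{1/4}\lesssim1$ and $(1+w)\beta^{1/4}\lesssim1+\ln M$.

\emph{(3) $i\ge0$, $\mu'<\nu^{4\eps}$ and $\tau\ge\frac12$.} Here
\[
R\Theta\lesssim(\ln\nu)^\chi(1+\tau)^C(\mu')^{i-100\tau}\lesssim(\ln\nu)^\chi\,2^{-i}/\mu .
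\]
This suffices unless $\chi=1$, $u=0$ and $\mu\le\ln\nu$. In that case $u'=i$, and Lemma~\ref{lem:light}(ii) gives $\psi\lesssim\nu^{-0.9\tau}$. Hence $R\Theta\lesssim2^{-i}$.

\emph{(4) $i\ge0$, $\mu'<\nu^{4\eps}$ and $\tau<\frac12$.} Here $i\in\{0,1\}$ and $R\lesssim(1+w)^\chi$. If $\chi=0$, then $\Theta\lesssim1$ for $i=0$, and Lemma~\ref{lem:light}(iii) gives $\Theta\lesssim1+M\mu/\nu$ for $i=1$. If $\chi=1$, Lemma~\ref{lem:light}(iv) with $\xi=1+w/4$ gives
\[
R\Theta\lesssim\mu^i\Big(M\nu^{-i}e^{-w/4}+\frac{u+i}k\ln\nu\Big).
\]
For $i=1$ the right side is at most $M\mu/\nu+\ln\nu$, and $\tau<\frac12$ forces $\ln\nu\lesssim\ln M$. For $i=0$ it is $O(\Phi)$ when $w\ge4\ln M$. When $i=0$ and $w<4\ln M$, the bound $\psi\le1$ gives $R\Theta\lesssim1+\ln M$.

This proves \eqref{eq:goal}, and completes the proofs of Theorems~\ref{thm:even} and \ref{thm:odd}.\qed

\section{Some open questions}

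Our results give neither the exact value of $D(m,n,r)$ nor reasonable constants. What is the supremum, over all $n$, $k$ and $t$, of the ratio between $D(b_k,n,2t)$ and the number of edges induced by $\B_k$? One could also ask for the structure of all sets that come within a constant factor of the optimum. Finally, are there similar formulas, with absolute constants, for powers of the Johnson graph and of Hamming graphs over larger alphabets?

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Part (i) is the standard estimate for a binomial tail. Put $T_j=\binom kj\binom{n-k}j$ and $\pi_k=\sum_{j\le t}T_j/\binom nk$. Then $\pi_k$ is the probability that two random $k$-sets share at least $u$ elements, and $d_k/b_k\asymp\pi_k\omega_k/\Omega_k$.

\paragraph{Part (ii).} The size of the intersection is hypergeometric with mean $k^2/n$, so it is at least $\lfloor k^2/n\rfloor\ge u$ with probability $\gtrsim1$. Also $t\ge k/2$, which gives $\omega_k\asymp\Omega_k$.

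\paragraph{Part (iii).} The inequality $\lambda<1$ is equivalent to $u>k^2/n$. For $0\le j\le v/2$,
\[
\frac{T_{t-j-1}}{T_{t-j}}=\frac{(t-j)^2}{(u+j+1)(n-k-t+j+1)}\ge\lambda^2e^{-C(j+1)/v}.
\]
So $T_{t-j}\gtrsim T_t$ for $0\le j\le c\min\{\sqrt v,1/(1-\lambda)\}$, which gives the claim.

\paragraph{Part (iv).} It suffices to compare $\pi_{k+1}$ with $\pi_k$. If $u<0$, both equal $1$. Otherwise the ratio of their $j$th terms is
\[
\frac{(k+1)^2(n-k-j)}{(k+1-j)(n-k)^2}\qquad(0\le j\le t).
\]
If $u>k^2/n$ this is $O(1)$, and if not then $\pi_k\gtrsim1$. So $\pi_{k+1}\lesssim\pi_k$. Now let $k^2\ge c_0n(u+1)$. If $t<k/2$, then $k\gtrsim n$ and the ratio is $\gtrsim1$. If $t\ge k/2$, then $T_{t-1}\gtrsim T_t$. Adding a random element to each set then shows that $\pi_{k+1}\ge\sum_{j<t}T_j/\binom nk\gtrsim\pi_k$.

\paragraph{Part (v).} For $k\le n/3$, count the pairs in the top layer of $\B_k$. Let $k>n/3$. By (ii) we may assume that $t\le\lceil k(n-k)/n\rceil$. Then $u\gtrsim n$, and the terms with $t/2\le j\le t$ carry a constant proportion of $\sum_{j\le t}T_j$. For such $j$, and for $0\le p\le c\Omega_k$ and $0\le q\le c\omega_k$, choose $x$ of size $k-p$. Obtain $y\in\B_k$ by deleting $j+q$ elements and adding $j-q$. The number of such pairs is
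\[
\binom n{k-p}\binom{k-p}{j+q}\binom{n-k+p}{j-q}.
\]
Increasing $p$ by one multiplies this by $1-O(1/\Omega_k)$ when $q=0$, and increasing $q$ by one multiplies it by $1-O(1/\omega_k)$. So for small $c$ it is $\gtrsim\binom nkT_j$. Summing over $j$, $p$ and $q$ gives $\N_{2t}(\B_k)\gtrsim b_kd_k$. Deleting one more element multiplies each count by a factor $\gtrsim n/t$, which gives the second claim.
\end{proof}

\end{document}
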